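\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\PB}{\mathbb P^1_{\rm Berk}}
\newcommand{\AB}{\mathbb A^1_{\rm Berk}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\DD}{\mathbb D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title[Rigidity of canonical measure classes]
{Canonical Measures, Mutual Singularity, and Nonarchimedean Rigidity}
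\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ and $\psi$ be rational functions of degree at least $2$ over a
complete, algebraically closed nonarchimedean field, and suppose the Berkovich
Julia set of $\varphi$ does not lie in a segment. We prove that if the degrees
of $\varphi$ and $\psi$ are multiplicatively independent, then their canonical
measures are mutually singular, and remain so after being pulled back to any
curve. There is no restriction on the characteristic or on wild ramification.
In residue characteristic $0$ we show that two such pullbacks are either
mutually singular or proportional on an open set of positive mass. This extends
a rigidity theorem of Ji and Yap \cite{JY} from measures to measure classes.

The proof attaches to each disc a probability measure on $\RR$, its
{\it profile}, which records the oscillation of the canonical local height on
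the disc. Pulling back by $\varphi$ translates the profile by
$-\log\deg\varphi$, whatever the ramification. The remaining ingredients are
(i) a counting argument, which shows that nearly all the points where the
canonical measure divides substantially are iterated preimages of finitely many
points, and (ii) in residue characteristic $0$, a discreteness theorem for
automorphisms of a disc which almost preserve the canonical measure.
\end{abstract}

\maketitle

Let $K$ be an algebraically closed field, complete for a nontrivial
nonarchimedean absolute value, and let $\varphi(T)\in K(T)$ have degree
$d_\varphi\ge 2$. We study how much of $\varphi$ is determined by the null sets
of its canonical measure $\mu_\varphi$. If the Julia set lies in a segment of
the Berkovich line, even the measure itself may say nothing about the degree.
We show that in every other case the measure class of $\mu_\varphi$ determines
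$d_\varphi$ up to rational powers. When the residue characteristic is $0$, we
show that two canonical measures which are not mutually singular are
proportional on some disc of positive mass.

The plan of the proof is to follow a typical point $x$ of the Julia set down
through the discs containing it. At some of these discs, which we call
{\it forks}, a definite fraction of the mass separates from $x$. A preimage of
a fork is again a fork. On the other hand, the mass drops by a fixed factor at
each fork, so there is room for only $O(n)$ forks in the first $n$ generations.
Hence most forks descend from a finite set, and their profiles form finitely
many arithmetic progressions of step $\log d_\varphi$. Multiplying the measure
by a density merely shifts these progressions, up to errors tending to $0$.

The usual arguments for rigidity use injective inverse branches of the iterates
of $\varphi$. Under wild ramification there may be no such branches near the
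Julia set. Profiles avoid this difficulty: the local degree divides lengths and
multiplies masses under pullback, and the profile sees only their product.

\smallskip

Over $\CC$, Levin and Przytycki \cite{LP}, building on work of Levin \cite{Le},
showed that non-exceptional maps with the same canonical measure are
algebraically related and have multiplicatively dependent degrees. Local
versions involving measure classes are due to Dujardin, Favre and Gauthier
\cite{DFG} and to Ji and Xie \cite{JX}.

The closest nonarchimedean results are those of Gong and Yap \cite{GY} for
polynomials and of Ji and Yap \cite{JY} for rational functions. The latter is
recalled in Theorem~\ref{JYTheorem}. It assumes that the residue characteristic
is $0$ and that the two measures are proportional on an open set. We weaken the
second assumption to the absence of mutual singularity. The first cannot be
dropped from their theorem (Example~\ref{HaarExample}), but we remove it from the
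conclusion about degrees.

Several ideas below come from elsewhere. Comparing two dynamical systems in
small neighborhoods of a generic point, and then appealing to the discreteness
of local symmetries, is the strategy of \cite{LP}, \cite{JX} and \cite{JY}. The
count of bad preimages of a disc in \S\ref{SurvivalSection} is adapted from
Lyubich \cite{Ly} and Freire, Lopes and Ma\~n\'e \cite{FLM}. Hochman \cite{Ho}
used a periodicity in scale to distinguish measures on the circle invariant under
different multiplication maps. We also use the energy minimization principle
of Baker and Rumely \cite{BR1}, \cite{BR2}, and the ergodic theory of Favre and
Rivera-Letelier \cite{FRL1}, \cite{FRL2}.

\section{Notation}

The field $K$ may have any characteristic and any residue characteristic. All
measures on Berkovich spaces are finite positive Radon measures. Our general
reference is \cite{BR2}.

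\begin{list}{}{\setlength{\labelwidth}{5em}\setlength{\leftmargin}{6em}
\setlength{\labelsep}{1em}\setlength{\itemsep}{2pt}}
\item[$\PB$] the Berkovich projective line over $K$. We put
$\AB=\PB\setminus\{\infty\}$.
\item[{$[x,y]$}] the segment joining $x$ and $y$. A point counts as a segment.
\item[$x\le\xi$] means $\xi\in[x,\infty]$. The least upper bound of $x$ and $y$
is $x\vee y$.
\item[$r(\xi)$] the radius of $\xi\in\AB$. For $t\ge r(x)$, we write $x_t$ for
the point of radius $t$ in $[x,\infty)$.
\item[$D(\xi)$] the compact set $\{x: x\le\xi\}$. It is a closed disc if $\xi$
has type II or III. Two such sets are nested or disjoint.
\item[$B(\xi,x)$] for $x<\xi$, the open disc which is the component of
$D(\xi)\setminus\{\xi\}$ containing $x$. It is the increasing union of the
$D(\eta)$ with $x<\eta<\xi$.
\item[$\deg_h(x)$] the local degree of a map $h$ at $x$.
\item[$h^*\nu$] the pullback of a measure, defined by
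$\int f\,d(h^*\nu)=\int\sum_{h(x)=y}\deg_h(x)f(x)\,d\nu(y)$.
\item[{$\lambda[\xi]$}] the restriction of $\lambda$ to $D(\xi)$, scaled to have
mass $1$.
\item[$\|\lambda-\nu\|$] the supremum of $|\lambda(E)-\nu(E)|$ over Borel sets $E$.
\item[$\pi+t$] the translate by $t$ of a probability measure $\pi$ on $\RR$.
\item[$\dist(\pi,\pi')$] the supremum of $|\int f\,d\pi-\int f\,d\pi'|$ over
$1$-Lipschitz functions $f:\RR\to[-1,1]$.
\item[$\varphi^n$] the $n$-th iterate of $\varphi$.
\end{list}

\section{Overview}

\subsection{The canonical measure.}

Let $\varphi\in K(T)$ have degree $d\ge2$. We will need the following
properties of its canonical probability measure $\mu=\mu_\varphi$.

\begin{itemize}
\item[(C1)] We have $\varphi^*\mu=d\mu$ and $\varphi_*\mu=\mu$. The measure $\mu$
is ergodic. Its support is the Julia set $J_\varphi$, and
$\varphi^{-1}(J_\varphi)=J_\varphi$.
\item[(C2)] The measure $\mu$ has continuous potentials. In particular, for
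$x<\xi$ in $\AB$,
\[
\int_{D(\xi)}\log\frac{r(\xi)}{r(x\vee y)}\,d\mu(y)\ <\ \infty .
\]
\item[(C3)] The normalized Arakelov-Green's function
$g_\varphi:\PB\times\PB\to\RR\cup\{\infty\}$ is bounded below and lower
semicontinuous. It satisfies $\int g_\varphi(z,w)\,d\mu(z)=0$ for every $w$, and
\[
g_\varphi(\varphi(z),w)\ =\ \sum_{\varphi(w')=w}\deg_\varphi(w')\,g_\varphi(z,w').
\]
The only probability measure $\nu$ with $\iint g_\varphi\,d\nu\,d\nu\le0$ is $\mu$.
\end{itemize}
For (C1) see \cite{FRL1}. Properties (C2) and (C3) are in \cite{BR1} for maps
defined over number fields, and in \cite[Chapters 8 and 10]{BR2} in general.

We will also use the following consequence of the rigidity theorem of \cite{FRL2}.

\begin{theorem}[Favre--Rivera-Letelier]\label{FRLTheorem}
If $\mu_\varphi$ gives positive mass to a segment, then $J_\varphi$ is contained
in a segment.
\end{theorem}

Indeed, such a map has potential good reduction or is affine Bernoulli.

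\subsection{Rigidity for measure classes.}

Let $X$ be a smooth, connected, projective curve over $K$, and let
$u,v:X\to\PP^1$ be nonconstant morphisms, not necessarily separable. Let
$\varphi,\psi\in K(T)$ have degrees $d_\varphi,d_\psi\ge2$.

\begin{theorem}[Main Theorem]\label{MainTheorem}
Suppose that $J_\varphi$ is not contained in a segment, and that the measures
$u^*\mu_\varphi$ and $v^*\mu_\psi$ on $X^{\rm an}$ are not mutually singular.

$A)$ There are positive integers $a,b$ with $d_\varphi^{\,a}=d_\psi^{\,b}$.

$B)$ If $K$ has residue characteristic $0$, then $u^*\mu_\varphi$ and
$v^*\mu_\psi$ are nonzero and proportional on some open subset of $X^{\rm an}$.
\end{theorem}

The proof is local, and applies equally when $u$ and $v$ are nonconstant power
series converging on a closed disc. Taking $u$ and $v$ to be the identity of
$\PP^1$ gives:

\begin{cor}
Suppose $J_\varphi$ is not contained in a segment, and let $q$ be the least
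positive integer of which $d_\varphi$ is a power. If $d_\psi$ is not a power of
$q$, then $\mu_\varphi$ and $\mu_\psi$ are mutually singular.
\end{cor}

Part B) supplies the hypothesis of the following result
(\cite{JY}, Theorem 1.1 and the paragraph after it).

\begin{theorem}[Ji--Yap]\label{JYTheorem}
Suppose $K$ has residue characteristic $0$ and $\varphi$ has positive Lyapunov
exponent. Let $C\subset\PP^1\times\PP^1$ be an irreducible curve whose
projections $p_1,p_2$ are dominant. If $p_1^*\mu_\varphi$ and $p_2^*\mu_\psi$
are nonzero and proportional on an open subset of $C^{\rm an}$, then $C$ is
preperiodic under $(\varphi^a,\psi^b)$ for some positive integers $a,b$ with
$d_\varphi^{\,a}=d_\psi^{\,b}$.
\end{theorem}

Apply Theorem~\ref{MainTheorem} to the normalization of $C$, and delete the
finitely many points above its singularities from the resulting open set. We
obtain:

\begin{cor}
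Let $K$, $\varphi$ and $C$ be as in the first two sentences of
Theorem~\ref{JYTheorem}, and suppose $J_\varphi$ is not contained in a segment.
Then either $p_1^*\mu_\varphi$ and $p_2^*\mu_\psi$ are mutually singular, or $C$
is preperiodic under $(\varphi^a,\psi^b)$ for some positive integers $a,b$.
\end{cor}

Two familiar examples show the limits of these statements.

\begin{example}
The hypothesis on $J_\varphi$ cannot be omitted. The canonical measures of $T^2$
and $T^3$ are both the Dirac mass at the Gauss point. The Latt\`es maps of
degrees $4$ and $9$ attached to multiplication by $2$ and $3$ on a Tate curve
also share their canonical measure, and its support is a segment.
\end{example}

\begin{example}\label{HaarExample}
In residue characteristic $p$, even equality of the measures does not make the
diagonal preperiodic. For $c\in\ZZ_p$, put $\varphi_c(T)=(T^p-T)/p+c$. This
polynomial maps each coset of $p\ZZ_p$ in $\ZZ_p$ onto $\ZZ_p$ by a similarity,
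so its canonical measure is Haar measure on $\ZZ_p$ for every $c$. If $c$ is
transcendental, then so are the finite fixed points of $\varphi_c$, and they are
not preperiodic for $\varphi_0$. Hence the diagonal is not preperiodic under any
$(\varphi_0^a,\varphi_c^b)$.
\end{example}

\section{Forks and profiles}

\subsection{Analytic maps of discs.}

Let $\xi_0$ have type II, and let $h$ be a nonconstant power series converging
on $D(\xi_0)$, for instance a rational function with no pole there. The
following facts are standard consequences of the theory of Newton polygons
(see \cite[Chapter 9]{BR2}).

\begin{itemize}
\item[(A1)] If $\xi\le\xi_0$ has type II or III, then $h$ maps $D(\xi)$ onto
$D(h(\xi))$. Each point of the image has $\deg_h(\xi)$ preimages in $D(\xi)$,
counted with multiplicity. In particular, $\deg_h(\xi)$ is nondecreasing in $\xi$.
\item[(A2)] If $x<\xi_0$, then $h$ is an increasing bijection from $[x,\xi_0]$
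to $[h(x),h(\xi_0)]$. Along this segment, $\log r(h(\xi))$ is a piecewise linear
function of $\log r(\xi)$, with slope $\deg_h(\xi)$ away from finitely many points.
\item[(A3)] If the residue characteristic is $0$ and $h'$ has no zero in the disc
$D(\xi)$, then $h:D(\xi)\to D(h(\xi))$ is an isomorphism.
\end{itemize}

\subsection{Admissible measures.}

Given a measure $\lambda$ on $\PB$ and points $x<\xi$ in $\AB$, put
\begin{equation}\label{DepthDef}
A_\lambda(\xi,x)\ =\ \int_{r(x)}^{r(\xi)}\lambda(D(x_t))\,\frac{dt}{t}
\ =\ \int_{D(\xi)}\log\frac{r(\xi)}{r(x\vee y)}\,d\lambda(y).
\end{equation}
The two integrals agree by Fubini's theorem. When $\lambda=\mu_\varphi$, this is
the increase of the canonical local height from $x$ to $\xi$.

\begin{defn}
The measure $\lambda$ is {\em admissible} if it gives mass $0$ to every segment
and $A_\lambda(\xi,x)$ is always finite. A point $x\in\AB$ is {\em typical} for
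$\lambda$ if $x\in\supp(\lambda)$ and $\lambda(D(x))=0$. A {\em vertex} of
$\lambda$ is a point $\xi$ such that at least two components of
$D(\xi)\setminus\{\xi\}$ have positive mass.
\end{defn}

By (C2) and Theorem~\ref{FRLTheorem}, $\mu_\varphi$ is admissible if and only if
$J_\varphi$ is not contained in a segment. If $x$ is typical, then
$\lambda(D(\xi))$ is positive for $\xi>x$, and tends to $0$ as $\xi$ decreases
to $x$. Vertices have type II.

\begin{lemma}\label{BasicLemma}
Let $\lambda$ be admissible.

$A)$ Almost every point is typical, and the set of vertices is countable.

$B)$ Let $f\in L^1(\lambda)$, $\xi\in\AB$ and $s>0$. The set of $y$ for which
some $\eta\in(y,\xi]$ satisfies $\int_{D(\eta)}|f|\,d\lambda>s\lambda(D(\eta))$
has mass at most $s^{-1}\int_{D(\xi)}|f|\,d\lambda$.

$C)$ Let $f\in L^1(\lambda)$. Almost every $x$ is a {\em Lebesgue point} of $f$,
meaning that $x$ is typical and $\int|f-f(x)|\,d\lambda[\xi]\to0$ as $\xi$
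decreases to $x$.
\end{lemma}

\begin{proof}
For $c>0$, put $T_c=\{\xi:\lambda(D(\xi))\ge c\}$. This set is stable under
passing to larger points and to decreasing limits. Its minimal points have
disjoint sets $D(\xi)$, so they are finite in number. Thus $T_c$ is a finite
union of paths $[\xi_i,\infty)$, and $\lambda(T_c)=0$. Every point of
$\supp(\lambda)\cap\AB$ which is not typical lies in some $T_{1/n}$, and every
vertex is a branch point of some $T_{1/n}$. This proves A).

The set in B) is the union of the open sets $D(\eta)\setminus\{\eta\}$, over the
$\eta\le\xi$ satisfying the stated inequality. A compact subset of it is covered
by finitely many of these $D(\eta)$. The maximal ones are disjoint, and summing
over them gives the bound.

If $x$ is typical, the open set $D(x)\setminus\{x\}$ misses $\supp(\lambda)$.
Hence the compact sets $D(\xi)\cap\supp(\lambda)$ decrease to $\{x\}$, and C)
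holds for continuous $f$. The general case follows in the usual way from B) and
the density of continuous functions in $L^1(\lambda)$.
\end{proof}

\begin{defn}
Let $\lambda$ be admissible, and suppose $\lambda(D(\xi))>0$. The {\em profile}
$\pi_\lambda(\xi)$ is the image of $\lambda[\xi]$ under the map
$x\mapsto\log A_\lambda(\xi,x)$. Given $0<\eps<1$ and $x<\xi$, we say $\xi$ is an
{\em $\eps$-fork} for $x$ if
\[
\lambda(B(\xi,x))\ \le\ (1-\eps)\,\lambda(D(\xi)).
\]
\end{defn}

Since $0<A_\lambda(\xi,x)<\infty$ for typical $x<\xi$, the profile is a
probability measure on $\RR$.

If $x<\xi'<\xi$ and $\xi$ is an $\eps$-fork for $x$, then
$\lambda(D(\xi'))\le(1-\eps)\lambda(D(\xi))$. So when $\lambda$ is a probability
measure, for every $x$ and every $T\ge0$ we have
\begin{equation}\label{ForkCount}
\#\{\eps\text{-forks $\xi$ for $x$}:\lambda(D(\xi))\ge e^{-T}\}\ \le\ 1+T/\eps .
\end{equation}

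\begin{lemma}\label{PullbackLemma}
Let $h$ be as in {\rm (A1)}, let $\nu$ be admissible, and let $c>0$. Then the
measure $\lambda=c\cdot h^*\nu$ on $D(\xi_0)$ is admissible. If $\xi\le\xi_0$ and
$\nu(D(h(\xi)))>0$, then:

$A)$ $\lambda(D(\xi))=c\deg_h(\xi)\,\nu(D(h(\xi)))$ and
$h_*(\lambda[\xi])=\nu[h(\xi)]$.

$B)$ $\pi_\lambda(\xi)=\pi_\nu(h(\xi))+\log c$.

$C)$ If $x<\xi$ and $h(\xi)$ is an $\eps$-fork for $h(x)$, then $\xi$ is an
$\eps$-fork for $x$.
\end{lemma}

\begin{proof}
By (A1), for each disc $D(\xi)\subset D(\xi_0)$, the map $h$ pushes
$\lambda|_{D(\xi)}$ forward to $c\deg_h(\xi)\,\nu|_{D(h(\xi))}$. This gives A).
With (A2), it also shows that each $[x,\xi_0]$ is $\lambda$-null, and hence so is
every segment. Changing variables by (A2), we find
\begin{equation}\label{DepthPullback}
A_\lambda(\xi,x)
= c\int_{r(x)}^{r(\xi)}\nu(D(h(x_t)))\deg_h(x_t)\,\frac{dt}{t}
= c\,A_\nu(h(\xi),h(x)).
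\end{equation}
Thus $\lambda$ is admissible, and B) follows from A) and (\ref{DepthPullback}).
Finally, apply A) to the points $\eta\in(x,\xi)$, for which
$\deg_h(\eta)\le\deg_h(\xi)$. This gives
\[
\lambda(B(\xi,x))\ \le\ c\deg_h(\xi)\,\nu(B(h(\xi),h(x))),
\]
and C) follows.
\end{proof}

\begin{lemma}\label{DensityLemma}
Let $\omega$ be admissible, and let $\lambda=\rho\,\omega$ with $0\le\rho\le1$.
Let $x$ be a Lebesgue point of $\rho$ with $a=\rho(x)>0$. As $\xi$ decreases
to $x$,
\[
\frac{\lambda(D(\xi))}{\omega(D(\xi))}\to a,\qquad
\|\lambda[\xi]-\omega[\xi]\|\to0,\qquad
\dist\big(\pi_\lambda(\xi),\pi_\omega(\xi)+\log a\big)\to0 .
\]
\end{lemma}

\begin{proof}
The first two assertions follow from the definition of a Lebesgue point. Fix
$0<s<a$, and apply Lemma~\ref{BasicLemma}\,B) to $\omega$ and $f=\rho-a$. For $y$
outside a set whose $\omega[\xi]$-mass tends to $0$, we get
\[
|\lambda(D(\eta))-a\,\omega(D(\eta))|\ \le\ s\,\omega(D(\eta))
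\qquad\text{for all }\eta\in(y,\xi].
\]
By (\ref{DepthDef}), every typical such $y$ satisfies
$a-s\le A_\lambda(\xi,y)/A_\omega(\xi,y)\le a+s$. Since
$\|\lambda[\xi]-\omega[\xi]\|\to0$, the distance in the third assertion has upper
limit at most $\log(a/(a-s))$. Now let $s\to0$.
\end{proof}

\subsection{Descendants.}\label{DescendantSection}

In this subsection $\varphi$ has degree $d\ge 2$, its Julia set is not contained
in a segment, and $\mu=\mu_\varphi$.

\begin{lemma}\label{ZLemma}
There is a finite set $Z\subset\AB$ with the following property. If $\eta$ has
type II and $D(\eta)\cap Z=\emptyset$, then $\varphi^{-1}(D(\eta))$ is the
disjoint union of the discs $D(\xi)$ with $\varphi(\xi)=\eta$. In particular,
these discs contain no poles.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the union of $\{\infty\}$ and the segments joining the poles of
$\varphi$ to $\infty$. A rational function maps a segment onto a finite union of
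segments \cite[Chapter 9]{BR2}. So there is a finite $Z\subset\AB$ with
$\varphi(\Gamma)\subset\{\infty\}\cup\bigcup_{z\in Z}[z,\infty]$. If $D(\eta)$
misses $Z$, it misses $\varphi(\Gamma)$.

Suppose $\varphi(x)\in D(\eta)$. Then $x\notin\Gamma$. Let $\zeta$ be the least
point of $\Gamma$ on $[x,\infty]$. For $\xi\in[x,\zeta)$ there is no pole in
$D(\xi)$, so $\varphi$ is strictly increasing on $[x,\zeta]$ by (A2). As
$\varphi(\zeta)\notin D(\eta)$, exactly one $\xi\in[x,\zeta)$ has
$\varphi(\xi)=\eta$. By (A1), $\varphi(D(\xi))=D(\eta)$. No point of
$[\zeta,\infty]\subset\Gamma$ maps to $\eta$, so $x$ lies in only one of the
discs in the statement.
\end{proof}

Fix such a set $Z$. If the residue characteristic is $0$, enlarge it to contain
the finite critical values of $\varphi$.

\begin{defn}
Let $\eta$ have type II. If $D(\eta)\cap Z=\emptyset$, the {\em children} of
$\eta$ are the points of $\varphi^{-1}(\eta)$. Otherwise $\eta$ has no children.
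The point $\eta$ is its own $0$-th {\em descendant}, and its $(n+1)$-st
descendants are the children of its $n$-th descendants.
\end{defn}

The discs of the $n$-th descendants of $\eta$ are pairwise disjoint. Let $\xi$ be
an $n$-th descendant, and suppose $\mu(D(\eta))>0$. Lemma~\ref{PullbackLemma},
with $h=\varphi^n$ and $c=d^{-n}$, gives
\begin{equation}\label{DescendantFormula}
\begin{gathered}
\mu(D(\xi))=d^{-n}\deg_{\varphi^n}(\xi)\,\mu(D(\eta)),\\
(\varphi^n)_*(\mu[\xi])=\mu[\eta],\qquad
\pi_\mu(\xi)=\pi_\mu(\eta)-n\log d .
\end{gathered}
\end{equation}
The last formula shows that $\xi$ and $\eta$ determine $n$. In residue
characteristic $0$, the map $\varphi^n:D(\xi)\to D(\eta)$ is an isomorphism,
by (A3).

The next theorem describes the forks of the canonical measure.

\begin{theorem}\label{StructureTheorem}
{\ }

$A)$ For $\mu$-almost every $x$, the following holds. Given $0<\eps<1$ and
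$\delta>0$, there is a finite set $S$ of vertices such that
\[
\liminf_{T\to\infty}\frac{N_S(x,T)}{T}\ \le\ \delta,
\]
where $N_S(x,T)$ counts the $\eps$-forks $\xi$ for $x$ which satisfy
$\mu(D(\xi))\ge e^{-T}$ and are not descendants of any point of $S$.

$B)$ There are a vertex $\eta$ and a number $0<\eps<1$ with the following
property. For $\mu$-almost every $x$, there is a set $\cN\subset\NN$ of positive
lower density such that, for each $n\in\cN$, some $n$-th descendant $\xi_n$ of
$\eta$ is an $\eps$-fork for $x$. Moreover $\xi_n\to x$.
\end{theorem}

For part B) of the Main Theorem we will need one more fact.

\begin{prop}\label{DiscreteProp}
Suppose the residue characteristic is $0$, and let $\eta$ be as in
Theorem~\ref{StructureTheorem}\,$B)$. There is a constant $c>0$ such that every
analytic automorphism $\gamma\ne{\rm id}$ of $D(\eta)$ which maps each of two
different components of $D(\eta)\setminus\{\eta\}$ to itself satisfies
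\[
\|\gamma_*(\mu[\eta])-\mu[\eta]\|\ \ge\ c .
\]
\end{prop}

Theorem~\ref{StructureTheorem} is proved in \S\ref{StructureSection}, and
Proposition~\ref{DiscreteProp} in \S\ref{DiscreteSection}.

\section{Proof of the main rigidity theorem}

Throughout this section we assume the hypotheses of Theorem~\ref{MainTheorem}.

\subsection{Reduction to a disc.}

By the simultaneous semistable reduction theorem \cite[Theorem A]{ABBR}, there is
a finite union of segments $\Sigma\subset\PB$, containing $\infty$ and the images
under $u$ of the poles of $v$, such that $X^{\rm an}\setminus u^{-1}(\Sigma)$ is
a disjoint union of open discs. Since $\mu_\varphi$ is admissible,
$u^{-1}(\Sigma)$ is null for $u^*\mu_\varphi$. This measure is therefore carried
by countably many of the open discs, and hence by countably many closed discs
inside them, each isomorphic to the closed unit disc $\DD$. On one of these closed
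discs, the two measures are not mutually singular.

We may thus suppose that $u$ and $v$ are nonconstant power series converging on
$\DD$, and that the measures
\[
\lambda=u^*\mu_\varphi,\qquad \nu=v^*\mu_\psi
\]
on $\DD$ are not mutually singular. By Lemma~\ref{PullbackLemma}, $\lambda$ is
admissible.

By (A1), the preimage under $v$ of a segment $[y,\infty]$ is contained in the
union of the finitely many segments $[x,\infty]$ with $v(x)=y$. So if $J_\psi$
lay in a segment, $\nu$ would be carried by a $\lambda$-null set. Therefore
$\mu_\psi$ and $\nu$ are admissible as well, and \S\ref{DescendantSection}
applies to both maps. Let $\eta'$ and $\eps$ be given by
Theorem~\ref{StructureTheorem}\,B) for $\psi$.

\subsection{Common descendants.}

\begin{prop}\label{CommonProp}
There are a vertex $\eta$ of $\mu_\varphi$, a real number $t$, a set
$\cN'\subset\NN$ of positive upper density, and for each $n\in\cN'$ a point
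$\xi_n\in\DD$ and an integer $k_n\ge0$, such that:

$A)$ $u(\xi_n)$ is a $k_n$-th descendant of $\eta$ under $\varphi$, and
$v(\xi_n)$ is an $n$-th descendant of $\eta'$ under $\psi$.

$B)$ As $n\to\infty$ in $\cN'$,
\[
\|\lambda[\xi_n]-\nu[\xi_n]\|\to0,\qquad
\dist\big(\pi_\lambda(\xi_n),\pi_\nu(\xi_n)+t\big)\to0 .
\]

$C)$ If the residue characteristic is $0$, then $\deg_u(\xi_n)=\deg_v(\xi_n)=1$.
\end{prop}

\begin{proof}
Put $\omega=\lambda+\nu$ and write $\lambda=\rho\,\omega$. The set
$E=\{0<\rho<1\}$ has positive mass, and on it the three measures have the same
null sets. Also, $u_*\lambda$ and $v_*\nu$ are absolutely continuous with respect
to $\mu_\varphi$ and $\mu_\psi$ respectively. So we can choose a Lebesgue point
$x\in E$ of $\rho$ such that $u(x)$ satisfies the conclusion of
Theorem~\ref{StructureTheorem}\,A) for $\varphi$, and $v(x)$ satisfies that of
Theorem~\ref{StructureTheorem}\,B) for $\psi$. In residue characteristic $0$, we
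also require $x$ to lie off the finitely many segments joining the zeros of $u'$
and $v'$ to $\infty$.

Apply Lemma~\ref{DensityLemma} to $\rho$ and to $1-\rho$. It shows that the
limits in B) hold for any sequence of points $\xi_n>x$ tending to $x$, with
$t=\log(\rho(x)/(1-\rho(x)))$. By (A3), C) holds for all but finitely many terms
of such a sequence. It remains to arrange A).

By (A1), $\deg_u$ and $\deg_v$ are constant on $(x,\xi_0]$ for some $\xi_0>x$ in
$\DD$. Lemmas \ref{PullbackLemma} and \ref{DensityLemma} now show that, as $\xi$
decreases to $x$,
\begin{equation}\label{MassRatio}
\frac{\mu_\varphi(D(u(\xi)))}{\mu_\psi(D(v(\xi)))}\ \longrightarrow\ \ell
\end{equation}
for some $0<\ell<\infty$. Since open discs are increasing unions of closed ones,
the ratio of $\mu_\varphi(B(u(\xi),u(x)))$ to $\mu_\psi(B(v(\xi),v(x)))$ also
tends to $\ell$. Consequently, if $\xi$ is close enough to $x$ and $v(\xi)$ is an
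$\eps$-fork for $v(x)$, then $u(\xi)$ is an $(\eps/2)$-fork for $u(x)$.

Let $\cN$ be the set attached to $v(x)$ by Theorem~\ref{StructureTheorem}\,B),
and let $\kappa>0$ be its lower density. After removing finitely many elements
from $\cN$, we can write the corresponding descendants of $\eta'$ as $v(\xi_n)$,
with distinct points $\xi_n\in(x,\xi_0]$ tending to $x$. Put $C=2\log d_\psi$.
By (\ref{DescendantFormula}) and (\ref{MassRatio}), after removing finitely many
more elements, the $u(\xi_n)$ are distinct $(\eps/2)$-forks for $u(x)$ with
\[
\mu_\varphi(D(u(\xi_n)))\ \ge\ e^{-Cn}.
\]

Choose $S$ by Theorem~\ref{StructureTheorem}\,A), for the point $u(x)$ and the
parameters $\eps/2$ and $\delta=\kappa/(4C)$. There are arbitrarily large $T$
with $N_S(u(x),T)\le\kappa T/(2C)$, while $\cN$ has at least $(\kappa-o(1))T/C$
elements $n\le T/C$. So the $n\in\cN$ for which $u(\xi_n)$ descends from a point
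of $S$ have upper density at least $\kappa/2$. As $S$ is finite, a single point
$\eta\in S$ accounts for a subset $\cN'$ of positive upper density.
\end{proof}

\subsection{Comparison of the degrees.}

Write $\pi=\pi_{\mu_\varphi}(\eta)$ and $\pi'=\pi_{\mu_\psi}(\eta')$. By
Lemma~\ref{PullbackLemma} and (\ref{DescendantFormula}),
\[
\pi_\lambda(\xi_n)=\pi-k_n\log d_\varphi,\qquad
\pi_\nu(\xi_n)=\pi'-n\log d_\psi .
\]
Put $t_n=t+k_n\log d_\varphi-n\log d_\psi$. Proposition~\ref{CommonProp}\,B) says
that $\dist(\pi,\pi'+t_n)\to0$ along $\cN'$. Hence the $t_n$ are bounded, and
every limit point $s$ satisfies $\pi=\pi'+s$. There is at most one such $s$,
because no probability measure on $\RR$ is invariant under a nonzero translation.
So $t_n$ converges along $\cN'$.

Let $\alpha=\log d_\psi/\log d_\varphi$. We have shown that $n\alpha$ converges
in $\RR/\ZZ$ along a set of positive upper density. If $\alpha$ were irrational,
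this would contradict Weyl's equidistribution theorem. Thus $\alpha$ is rational,
which proves part A) of Theorem~\ref{MainTheorem}.

\subsection{The case of residue characteristic zero.}

Now suppose the residue characteristic is $0$. For $n\in\cN'$, the maps
\[
F_n=\varphi^{k_n}\circ u:D(\xi_n)\to D(\eta),\qquad
G_n=\psi^n\circ v:D(\xi_n)\to D(\eta')
\]
are isomorphisms. Put $\sigma_n=G_n\circ F_n^{-1}$, $m=\mu_\varphi[\eta]$ and
$m'=\mu_\psi[\eta']$. Since $F_n$ carries $\lambda[\xi_n]$ to $m$, and $G_n$
carries $\nu[\xi_n]$ to $m'$, we have
\[
\delta_n\ :=\ \|(\sigma_n)_*m-m'\|\ =\ \|\lambda[\xi_n]-\nu[\xi_n]\|
\ \longrightarrow\ 0 .
\]

Let $B_1,B_2$ be two components of $D(\eta')\setminus\{\eta'\}$ with positive
mass. For large $n$, the set $\sigma_n^{-1}(B_i)$ is a component of
$D(\eta)\setminus\{\eta\}$ whose $m$-mass is at least $m'(B_i)/2$. There are
finitely many such components. Passing to an infinite subset of $\cN'$, we may
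assume that $\sigma_n^{-1}(B_1)$ and $\sigma_n^{-1}(B_2)$ do not depend on $n$.

The automorphism $\gamma=\sigma_n\circ\sigma_{n'}^{-1}$ of $D(\eta')$ then
preserves $B_1$ and $B_2$, and $\|\gamma_*m'-m'\|\le\delta_n+\delta_{n'}$. By
Proposition~\ref{DiscreteProp} for $\psi$, it is the identity when $n$ and $n'$
are large. So $\sigma_n$ is eventually constant, and therefore $\delta_n$ is
eventually $0$. For such $n$ we have $\lambda[\xi_n]=\nu[\xi_n]$. Hence $\lambda$
and $\nu$ are nonzero and proportional on the open set
$D(\xi_n)\setminus\{\xi_n\}$. This proves part B), and with it
Theorem~\ref{MainTheorem}. \qed

\section{The forks of the canonical measure}\label{StructureSection}

In this section we prove Theorem~\ref{StructureTheorem}. We keep the notation of
\S\ref{DescendantSection}, and write $\cV$ for the countable set of vertices
of $\mu$.

\subsection{Exponential decay of mass.}

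\begin{lemma}\label{DecayLemma}
There are constants $m_0>0$, $C_0\ge1$ and $0<\theta<1$ such that if
$0<\mu(D(\eta))<m_0$ and $\xi$ is an $n$-th descendant of $\eta$, then
\[
\mu(D(\xi))\ \le\ C_0\,\theta^n\mu(D(\eta)).
\]
\end{lemma}

\begin{proof}
Put $E_k=\{x\in\PB:\deg_{\varphi^k}(x)=d^k\}$. These sets decrease with $k$. They
are compact, because the local degree is upper semicontinuous.

We claim that some $E_k$ misses $J_\varphi$. If not, there is a point
$x\in J_\varphi$ lying in all of them. Then $x$ is the only preimage of
$\varphi^k(x)$ under $\varphi^k$, so (C3) gives
\[
g_\varphi(z,x)\ =\ d^{-k}g_\varphi(\varphi^k(z),\varphi^k(x))
\]
for all $z$ and $k$. Since $g_\varphi$ is bounded below, $g_\varphi(z,x)\ge0$
for all $z$. The integral of this function against $\mu$ is $0$, so it vanishes
$\mu$-almost everywhere. By lower semicontinuity it vanishes on $J_\varphi$, and
in particular $g_\varphi(x,x)=0$. The last assertion of (C3) now shows that $\mu$
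is the Dirac mass at $x$. This contradicts admissibility, and proves the claim.

Fix such a $k$. Each point of $E_k$ has an open neighborhood $V$, disjoint from
$J_\varphi$, whose complement has finitely many connected components. For
$\xi\in V\cap\AB$, each of these components is contained in $D(\xi)$ or disjoint
from it. So $\mu(D(\xi))$ takes finitely many values on $V\cap\AB$, and by
compactness on $E_k\cap\AB$. Choose $m_0>0$ smaller than all its positive values
on $E_k\cap\AB$.

If $\xi$ is as in the statement, then $0<\mu(D(\varphi^j(\xi)))<m_0$ for
$0\le j\le n$, by (\ref{DescendantFormula}). Thus none of the points
$\varphi^j(\xi)$ lies in $E_k$. Local degrees are multiplicative, so
\[
d^{-n}\deg_{\varphi^n}(\xi)\ \le\ (1-d^{-k})^{\lfloor n/k\rfloor}.
\]
The lemma follows from (\ref{DescendantFormula}).
\end{proof}

\subsection{Survival of descendants.}\label{SurvivalSection}

For $\eta\in\cV$, let $U_n(\eta)$ be the union of the discs of its $n$-th
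descendants, and put $p_n(\eta)=\mu(U_n(\eta))/\mu(D(\eta))$. By
(\ref{DescendantFormula}), every Borel set $Y\subset D(\eta)$ satisfies
\begin{equation}\label{SurvivalFormula}
\mu\big(U_n(\eta)\cap\varphi^{-n}(Y)\big)\ =\ p_n(\eta)\,\mu(Y).
\end{equation}
Choose $N$ with $\#Z\cdot C_0\sum_{n\ge N}\theta^n\le1/2$, and put
$Z^*=\AB\cap\bigcup_{0\le n<N}\varphi^n(Z)$. Call a vertex $\eta$ {\em free} if
$\mu(D(\eta))<m_0$ and $D(\eta)\cap Z^*=\emptyset$.

\begin{lemma}\label{FreeLemma}
For every vertex $\eta$, the sequence $p_n(\eta)$ is nonincreasing and
$p_0(\eta)=1$. If $\eta$ is free, then $p_n(\eta)\ge1/2$ for all $n$. Free
vertices exist.
\end{lemma}

\begin{proof}
By Lemma~\ref{ZLemma}, $\mu(U_n(\eta))-\mu(U_{n+1}(\eta))$ is the total mass of
the discs of $n$-th descendants which meet $Z$. There are at most $\#Z$ of these
discs. Suppose $\eta$ is free. Then there are none for $n<N$, and for $n\ge N$
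Lemma~\ref{DecayLemma} gives $p_n(\eta)-p_{n+1}(\eta)\le\#Z\cdot C_0\theta^n$.
Summing gives $p_n(\eta)\ge1/2$.

Take a typical point $x$ outside the null set $\bigcup_{z\in Z^*}[z,\infty]$. If
$\xi>x$ is close to $x$, then $D(\xi)$ misses $Z^*$ and $0<\mu(D(\xi))<m_0$. This
disc contains two distinct typical points $y,y'$. Neither lies above the other,
so $y\vee y'$ is a vertex. It lies in $D(\xi)$, so it is free.
\end{proof}

\subsection{Primitive forks.}

Fix $0<\eps<1$. Let $\Omega$ be the set of pairs $(x,\xi)$ such that
$x\in J_\varphi$, $\xi$ is an $\eps$-fork for $x$, and $\mu(D(\xi))<m_0$. For
such a pair, both $B(\xi,x)$ and its complement in $D(\xi)\setminus\{\xi\}$ have
positive mass, so $\xi\in\cV$. We measure subsets of $\Omega$ by
\[
|W|\ =\ \sum_{\xi\in\cV}\mu\{x:(x,\xi)\in W\}
\ =\ \int\#\{\xi:(x,\xi)\in W\}\,d\mu(x).
\]

Let $(y,\eta)\in\Omega$, let $\xi$ be a child of $\eta$, and let $x\in D(\xi)$
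satisfy $\varphi(x)=y$. Then $(x,\xi)\in\Omega$ by Lemma~\ref{PullbackLemma}. We
call it a {\em child} of $(y,\eta)$, and define descendants of pairs accordingly.
A pair in $\Omega$ is {\em primitive} if it is not the child of any pair in
$\Omega$. Let $\Pi$ be the set of primitive pairs, and for $S\subset\cV$ let
$\Pi(S)$ consist of those whose second entry lies in $S$.

The only possible parent of $(x,\xi)$ is $(\varphi(x),\varphi(\xi))$, and
Lemma~\ref{DecayLemma} rules out an infinite chain of ancestors. So each pair in
$\Omega$ is an $n$-th descendant of a primitive pair, and both $n$ and that pair
are unique. Write $\Pi_n(S)$ for the set of $n$-th descendants of pairs in
$\Pi(S)$. For fixed $S$ these sets are disjoint, and by (\ref{SurvivalFormula})
\begin{equation}\label{GenerationWeight}
|\Pi_n(S)|\ =\ \sum_{\eta\in S}p_n(\eta)\,|\Pi(\{\eta\})| .
\end{equation}

\begin{prop}\label{FiniteProp}
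$|\Pi|<\infty$.
\end{prop}

\begin{proof}
Let $S$ be a nonempty finite set of free vertices, and let $c$ be the least mass
of their discs. If $(x,\xi)\in\Pi_n(S)$ with $n\le L$, then
$\mu(D(\xi))\ge cd^{-L}$. By Lemma~\ref{FreeLemma}, (\ref{GenerationWeight}) and
(\ref{ForkCount}),
\[
\frac{L+1}{2}\,|\Pi(S)|\ \le\ \sum_{n=0}^L|\Pi_n(S)|
\ \le\ 1+\frac{L\log d+\log(1/c)}{\eps}.
\]
Letting $L\to\infty$ gives $|\Pi(S)|\le2(\log d)/\eps$. This bound is independent
of $S$, so it also holds for the set of all free vertices.

If $(x,\xi)\in\Omega$ and $\xi$ is not free, then $\xi\ge z$ for some $z$ in the
finite set $Z^*$. Fix $z$. If $z\notin B(\xi,x)$, then $\xi=x\vee z$ is
determined by $x$, so these pairs contribute at most $1$. If $z\in B(\xi,x)$,
then $\xi$ is an $\eps$-fork for $z$. The masses of the discs of these forks
decrease by a factor at most $1-\eps$ from each to the next, so their sum is at
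most $1/\eps$. Thus the vertices which are not free contribute at most
$\#Z^*\cdot(1+1/\eps)$.
\end{proof}

\subsection{Proof of Theorem~\ref{StructureTheorem}.}

\begin{proof}[Proof of $A)$]
Fix $\eps$, and exhaust $\cV$ by finite sets $S_1\subset S_2\subset\cdots$. By
Proposition~\ref{FiniteProp}, $|\Pi(\cV\setminus S_j)|\to0$. By
Lemma~\ref{DecayLemma}, there is a constant $C_1$ such that for $T\ge1$, the
pairs $(x,\xi)\in\Omega$ with $\mu(D(\xi))\ge e^{-T}$ belong to at most $C_1T$
generations. The $\eps$-forks for $x$ with $\mu(D(\xi))\ge m_0$ are bounded in
number by a constant $C_2$, by (\ref{ForkCount}). So (\ref{GenerationWeight})
gives
\[
\int N_{S_j}(x,T)\,d\mu(x)\ \le\ C_2+C_1T\,|\Pi(\cV\setminus S_j)| .
\]
Put $f_j(x)=\liminf N_{S_j}(x,T)/T$, where $T\to\infty$ through the integers.
Fatou's lemma shows that $\int f_j\,d\mu\to0$. The $f_j$ are nonnegative and
decrease with $j$, so $f_j(x)\to0$ for almost every $x$. This is the assertion
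for the given $\eps$. An $\eps$-fork is an $\eps'$-fork for every $\eps'<\eps$,
so it suffices to apply this to the countably many values
$\eps=1/2,1/3,\ldots$.
\end{proof}

\begin{proof}[Proof of $B)$]
Let $\eta$ be a free vertex, and let $Y$ be a component of
$D(\eta)\setminus\{\eta\}$ with positive mass. Put $\eps=1-\mu(Y)/\mu(D(\eta))$,
so that $\eta$ is an $\eps$-fork for every point of $Y$. Define
\[
Y_n=U_n(\eta)\cap\varphi^{-n}(Y),\qquad
L_k=\varphi^{-1}(Y_{k-1})\setminus Y_k\quad(k\ge1).
\]
We have $Y_k\subset\varphi^{-1}(Y_{k-1})$, so
$\mu(L_k)=(p_{k-1}(\eta)-p_k(\eta))\mu(Y)$. By Lemma~\ref{FreeLemma}, the
function $H=\sum_{k\ge1}{\bf 1}_{L_k}$ satisfies $\int H\,d\mu\le\mu(Y)/2$.

Suppose $\varphi^n(x)\in Y=Y_0$ but $x\notin Y_n$. If $k$ is least with
$\varphi^{n-k}(x)\notin Y_k$, then $1\le k\le n$ and $\varphi^{n-k}(x)\in L_k$.
It follows that
\[
\#\{n<M:x\in Y_n\}\ \ge\ \sum_{j<M}({\bf 1}_Y-H)(\varphi^j(x)).
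\]
By (C1) and Birkhoff's ergodic theorem, for almost every $x$ the set
$\cN=\{n:x\in Y_n\}$ has lower density at least $\mu(Y)/2$.

For $n\in\cN$, let $\xi_n$ be the $n$-th descendant of $\eta$ lying above $x$. It
is an $\eps$-fork for $x$ by Lemma~\ref{PullbackLemma}\,C). By
Lemma~\ref{DecayLemma}, $\mu(D(\xi_n))\to0$. When $x$ is typical, this forces
$\xi_n\to x$.
\end{proof}

\section{Approximate symmetries in residue characteristic zero}
\label{DiscreteSection}

It remains to prove Proposition~\ref{DiscreteProp}. In residue characteristic
$0$, an automorphism close to the identity behaves on small discs like a
translation of infinite order. We will show that it moves a definite amount of
mass, however small those discs are.

Assume the residue characteristic is $0$, and let $\eta$ be as in
Theorem~\ref{StructureTheorem}\,B). After an affine change of coordinates,
$D(\eta)=\DD$. Put $m=\mu[\eta]$.

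\subsection{A self-similar decomposition.}

\begin{lemma}\label{SelfSimilarLemma}
There are countably many pairwise disjoint closed discs $D_i\subset\DD$, with
radii $e^{-\ell_i}<1$ and masses $0<q_i=m(D_i)\le1/2$, and analytic isomorphisms
$h_i:\DD\to D_i$, such that
\[
m=\sum_i q_i\,(h_i)_*m,\qquad \sum_i q_i\ell_i<\infty .
\]
\end{lemma}

\begin{proof}
The disc of an $n$-th descendant of $\eta$ is mapped isomorphically onto $\DD$ by
$\varphi^n$, and has $\mu$-mass $d^{-n}\mu(\DD)$. If $n\ge1$ and this disc meets
$\DD$, it is properly contained in $\DD$. Let $D_i$ be the maximal discs of this
kind, let $n_i\ge1$ be their generations, and let $h_i$ be the inverse of
$\varphi^{n_i}:D_i\to\DD$. Then $q_i=d^{-n_i}$. By
Theorem~\ref{StructureTheorem}\,B), the $D_i$ cover almost all of $\DD$. The
formula for $m$ now follows from (\ref{DescendantFormula}).

Call the discs $h_{i_1}\circ\cdots\circ h_{i_k}(\DD)$ {\em cylinders} of length
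$k$. Almost every $x$ lies in a unique cylinder $\Delta_k$ of each length $k$.
Under $m$, the corresponding letters $i_1,i_2,\ldots$ are independent, with law
$(q_i)$. Isomorphisms of discs are similarities, so $\Delta_k$ has radius
$e^{-S_k}$, where $S_k=\ell_{i_1}+\cdots+\ell_{i_k}$.

If the disc of an $n$-th descendant lies properly inside $D_i$, then $n>n_i$.
Its image under $\varphi^{n_i}$ lies in $\DD$, and is the disc of an
$(n-n_i)$-th descendant. By induction on $n$, every descendant disc in $\DD$ is a
cylinder. So if the set $\cN$ attached to $x$ has lower density $\kappa$, then
for large $n\in\cN$ we have $D(\xi_n)=\Delta_k$ with $k\ge\kappa n/2$.

The map $\varphi$ is Lipschitz on $\PP^1(K)$ for the chordal metric
\cite[Theorem 2.14]{Si}, say with constant $L\ge1$. Since $\varphi^n$ maps
$D(\xi_n)$ onto $\DD$, we get $S_k\le n\log L$. Thus
$\liminf S_k/k<\infty$ almost surely. By the strong law of large numbers,
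$\sum_i q_i\ell_i<\infty$.
\end{proof}

We keep the notation $i_k$, $\Delta_k$, $S_k$. Since $S_k$ is a sum of
independent, identically distributed positive variables, there is a constant
$C_3$ such that
\begin{equation}\label{Renewal}
U(R)\ :=\ \sum_{k\ge0}\Prob(S_k\le R)\ \le\ C_3(1+R)\qquad(R\ge0).
\end{equation}
Hence we can fix a finite set $I$ of indices with
\begin{equation}\label{ChoiceOfI}
\sum_{i\notin I}q_i\,(2+2U(\ell_i))\ \le\ \frac12 .
\end{equation}
Put $q=\min_{i\in I}q_i$, and fix an index $i_0\in I$.

\subsection{Proof of Proposition~\ref{DiscreteProp}.}

Let $\gamma$ be as in the proposition. Its reduction is an affine map of the
residue field with two fixed points, so it is the identity. Thus
$\gamma(T)=T+w(T)$, where the power series $w$ has sup norm $0<\beta<1$ on $\DD$.
In particular, $|w(z)-w(z')|\le\beta|z-z'|$ for $z,z'\in\DD(K)$. Induction on $j$
gives $|\gamma^j(z)-z-jw(z)|\le\beta|w(z)|$. Since $|j|=1$ in $K$, it follows
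that
\begin{equation}\label{Displacement}
|\gamma^j(z)-z|\ =\ |w(z)|\qquad\text{for all }j\ge1 .
\end{equation}

Define
\[
R_k\ =\ -S_k-\log\sup_{\Delta_k}|w| .
\]
Then $R_0>0$ and $R_{k+1}\ge R_k-\ell_{i_{k+1}}$. Let $\tau$ be the least $k$
with $R_k\le0$.

\begin{lemma}\label{StoppingLemma}
Almost surely $\tau$ is finite, and $\Prob(i_\tau\in I)\ge1/2$.
\end{lemma}

\begin{proof}
Let $z_k$ be the number of zeros of $w$ in $\Delta_k$, counted with multiplicity.
It is finite and nonincreasing in $k$. Along a nested family of discs, the slope
of $\log\sup|w|$ with respect to the logarithm of the radius is the number of
zeros in the disc. Hence
\[
R_{k+1}\ge R_k+\ell_{i_{k+1}}\ \text{ if }z_{k+1}\ge2,\qquad
R_{k+1}=R_k-\ell_{i_{k+1}}\ \text{ if }z_k=0 .
\]
A given point lies in $\Delta_k$ with probability at most $2^{-k}$. So almost
surely $z_k$ is eventually $0$, and then $R_k\to-\infty$. Thus $\tau<\infty$.

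We claim that for every $R>0$,
\begin{equation}\label{Occupation}
\sum_{k\ge0}\Prob(0<R_k\le R)\ \le\ 2+2U(R).
\end{equation}
If $z_k=1$, the conditional probability that $z_{k+1}=1$ is at most $1/2$. So the
expected number of $k$ with $z_k=1$ is at most $2$. Next consider the $k$ with
$z_k\ge2$ and $0<R_k\le R$. The first of them, $k_0$, is a stopping time, and all
of them satisfy $S_k-S_{k_0}\le R_k-R_{k_0}\le R$. Their expected number is
therefore at most $U(R)$. The same bound holds for the $k$ with $z_k=0$ and
$0<R_k\le R$, since for these $S_k-S_{k_0}=R_{k_0}-R_k$. This proves
(\ref{Occupation}).

If $\tau=k+1$ and $i_{k+1}=i$, then $0<R_k\le\ell_i$. The letter $i_{k+1}$ is
independent of $R_k$. So by (\ref{Occupation}) and (\ref{ChoiceOfI}),
\[
\Prob(i_\tau\notin I)\ \le\ \sum_{i\notin I}q_i\sum_{k\ge0}\Prob(0<R_k\le\ell_i)
\ \le\ \frac12 . \qedhere
\]
\end{proof}

Let $\mathcal C$ be the collection of cylinders which occur as $\Delta_\tau$ with
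$i_\tau\in I$. They are pairwise disjoint, and their total mass is at least $1/2$
by Lemma~\ref{StoppingLemma}. For $\Delta\in\mathcal C$, let $\Delta^+$ be the
cylinder obtained by deleting the last letter, and let $\Delta^-$ be the one
obtained by appending $i_0$. Then
\[
m(\Delta^+)\le m(\Delta)/q,\qquad m(\Delta^-)\ge q\,m(\Delta).
\]

By the definition of $\tau$, the supremum of $|w|$ on $\Delta^+$ is less than the
radius of $\Delta^+$. So $\gamma(\Delta^+)=\Delta^+$. The supremum of $|w|$ on
$\Delta$ is at least the radius of $\Delta$. As $w$ is $\beta$-Lipschitz with
$\beta<1$, the function $|w|$ is constant on $\Delta(K)$, and its value exceeds
the radius of $\Delta^-$. By (\ref{Displacement}), the discs $\gamma^j(\Delta^-)$
for $j\ge0$ are pairwise disjoint subsets of $\Delta^+$.

Put $W=\bigcup_{\Delta\in\mathcal C}\Delta^-$. Then $m(W)\ge q/2$, and
\[
\sum_{j\ge1}m(\gamma^j(W))\ \le\ \sum_{\Delta\in\mathcal C}m(\Delta^+)\ \le\ \frac1q .
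\]
Let $M=\lceil4/q^2\rceil$. For some $1\le j\le M$ we have
$m(\gamma^j(W))\le q/4$, and so
\[
\frac q4\ \le\ m(W)-m(\gamma^j(W))\ \le\ M\,\|\gamma_*m-m\| .
\]
Neither $q$ nor $M$ depends on $\gamma$. This proves
Proposition~\ref{DiscreteProp}, with $c=q/(4M)$. \qed

\begin{thebibliography}{ABBR}

\bibitem[ABBR]{ABBR} O.~Amini, M.~Baker, E.~Brugall\'e and J.~Rabinoff,
{\em Lifting harmonic morphisms I: metrized complexes and Berkovich skeleta},
Res. Math. Sci. {\bf 2} (2015), Art.~7.

\bibitem[BR1]{BR1} M.~Baker and R.~Rumely,
{\em Equidistribution of small points, rational dynamics, and potential theory},
Ann. Inst. Fourier {\bf 56} (2006), 625--688.

\bibitem[BR2]{BR2} M.~Baker and R.~Rumely,
{\em Potential theory and dynamics on the Berkovich projective line},
Math. Surveys Monogr. {\bf 159}, Amer. Math. Soc., 2010.

\bibitem[DFG]{DFG} R.~Dujardin, C.~Favre and T.~Gauthier,
{\em When do two rational functions have locally biholomorphic Julia sets?},
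arXiv:2201.04116.

\bibitem[FRL1]{FRL1} C.~Favre and J.~Rivera-Letelier,
{\em Th\'eorie ergodique des fractions rationnelles sur un corps ultram\'etrique},
Proc. London Math. Soc. {\bf 100} (2010), 116--154.

\bibitem[FRL2]{FRL2} C.~Favre and J.~Rivera-Letelier,
{\em Rigidit\'e, expansion et entropie en dynamique non-archim\'edienne},
arXiv:2504.20280.

\bibitem[FLM]{FLM} A.~Freire, A.~Lopes and R.~Ma\~n\'e,
{\em An invariant measure for rational maps},
Bol. Soc. Brasil. Mat. {\bf 14} (1983), 45--62.

\bibitem[GY]{GY} C.~Gong and J.~W.~Yap,
{\em Non-Archimedean rigidity and uniformity for common preperiodic points},
arXiv:2607.19252.

\bibitem[Ho]{Ho} M.~Hochman,
{\em Geometric rigidity of $\times m$ invariant measures},
J. Eur. Math. Soc. {\bf 14} (2012), 1539--1563.

\bibitem[JX]{JX} Z.~Ji and J.~Xie,
{\em Local rigidity of Julia sets}, arXiv:2302.02562.

\bibitem[JY]{JY} Z.~Ji and J.~W.~Yap,
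{\em Non-Archimedean rigidity and the uniform dynamical Manin--Mumford for
$(\PP^1)^n$}, arXiv:2610.40152.

\bibitem[Le]{Le} G.~Levin,
{\em Symmetries on Julia sets}, Math. Notes {\bf 48} (1990), 1126--1131.

\bibitem[LP]{LP} G.~Levin and F.~Przytycki,
{\em When do two rational functions have the same Julia set?},
Proc. Amer. Math. Soc. {\bf 125} (1997), 2179--2190.

\bibitem[Ly]{Ly} M.~Lyubich,
{\em Entropy properties of rational endomorphisms of the Riemann sphere},
Ergodic Theory Dynam. Systems {\bf 3} (1983), 351--385.

\bibitem[Si]{Si} J.~H.~Silverman,
{\em The arithmetic of dynamical systems},
Grad. Texts in Math. {\bf 241}, Springer, 2007.

\end{thebibliography}

\end{document}
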